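\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Eleven mutually orthogonal Latin squares of order $3\cdot 2^t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janiszczak and Staszewski used isometry invariant permutation codes to find $10$ mutually orthogonal Latin squares (MOLS) of order $48$ and $8$ MOLS of order $96$. The second number has since been raised to $11$. We continue the series of orders $3\cdot2^t$ with explicit formulas over the field of four elements. We construct $11$ MOLS of order $192$, where the best known number was $9$. It follows that $N(3\cdot 2^t)\ge 11$ for every $t\ge5$. For order $48$ we construct eleven Latin squares such that $54$ of their $55$ pairs are orthogonal. This strengthens the theorem of Janiszczak and Staszewski for that order, but it does not prove $N(48)\ge 11$. Both constructions can be checked by hand.
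\end{abstract}

\section{Introduction}
\label{sect:intro}

A Latin square of order $n$ is an $n\times n$ array on $n$ symbols in which no symbol is repeated in a row or a column. Two Latin squares of order $n$ are orthogonal if superimposing them produces $n^2$ different ordered pairs of symbols. We write $N(n)$ for the maximum number of mutually orthogonal Latin squares (MOLS) of order $n$. For prime powers $N(n)=n-1$, and MacNeish's product construction \cite{McN22} gives $N(mn)\ge\min\{N(m),N(n)\}$. For $n=3\cdot2^t$ with $t\ge2$ these facts yield only two squares. By \cite{CKL04}, $m$ MOLS of order $n$ are equivalent to an $(n,m)$-separable permutation code. This is a union of $m$ classes of $n$ permutations of degree $n$, with Hamming distance $n$ inside a class and $n-1$ between classes.

Janiszczak and Staszewski \cite{JS18} searched by computer for such codes with a prescribed isometry group and obtained
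$$N(35)\ge6,\qquad N(48)\ge10,\qquad N(63)\ge8,\qquad N(96)\ge8.$$
Together with Abel they later reached $N(96)\ge10$ \cite{AJS24}. In November 2026 Rosin \cite{Ro26} reported $N(96)\ge11$ and raised the bound for $N(192)$ from $7$ to $9$.

This paper deals with the series $n=3\cdot 2^t$, which contains two of the four orders of \cite{JS18}. The statement we would like to have is $N(3\cdot2^t)\ge11$ for all $t\ge4$. We obtain it for all $t\ge5$, the new case being $n=192$. For $t=4$ we miss it by a single pair of squares. In particular, we do not raise the known numerical bounds for $N(35)$, $N(48)$, $N(63)$ and $N(96)$.

We use the following notation. Let $F=\{0,1,\omega,\omega^2\}$ be the field of order $4$, and put $\bar x:=x^2$ for $x\in F$. In tables and row names we write $2$ for $\omega$ and $3$ for $\omega^2$. Then addition in $F$ is bitwise addition modulo two, and $2\cdot2=3$, $2\cdot3=1$, $3\cdot3=2$. Let $\log:F^*\to\Z_3$ be the logarithm to the base $\omega$. Put $\tau(z):=0$ for $z\in\{0,1\}$ and $\tau(z):=1$ for $z\in\{\omega,\omega^2\}$. The value $\tau(z)$ is read in $\Z_3$ or in $F$ according to the formula in which it occurs. Finally $\delta_e(z)\in F$ is $1$ if $z=e$ and $0$ otherwise.

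Section~\ref{sect:cosets} reduces orthogonality to a test on twelve pairs of digits. Section~\ref{sect:impr} contains the constructions for $n=192$ and $n=48$. In section~\ref{sect:known} we combine the first of them with known results.

\section{Difference matrices and cosets}
\label{sect:cosets}

Let $G$ be an abelian group of order $n$ and $C$ a set of $n$ elements. A \emph{row} is a map $d:C\to G$. We call two rows \emph{orthogonal} if their difference is a bijection, so that $k$ mutually orthogonal rows form a $(G,k;1)$-difference matrix. We need the standard passage to Latin squares in a form that allows non-orthogonal pairs.

\begin{proposition}
\label{prop:squares}
Let $d_0$ be a row which is orthogonal to each of the rows $d_1,\ldots,d_m$. Then
$$L_i(c,\gamma):=d_i(c)-d_0(c)+\gamma\qquad(c\in C,\ \gamma\in G,\ 1\le i\le m)$$
are Latin squares. Superimposing $L_i$ and $L_j$ produces exactly $n\cdot|(d_i-d_j)(C)|$ different pairs.
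\end{proposition}

\begin{proof}
The map $L_i$ is bijective in $\gamma$ for fixed $c$. It is bijective in $c$ for fixed $\gamma$ because $d_i-d_0$ is. If $L_i(c,\gamma)=\alpha$ and $L_j(c,\gamma)=\beta$, then $d_i(c)-d_j(c)=\alpha-\beta$. Conversely, for every $c$ satisfying this equation, the choice $\gamma=\alpha-d_i(c)+d_0(c)$ produces the pair $(\alpha,\beta)$.
\end{proof}

Our rows are assembled from cosets. This method goes back to Abel and Cheng \cite{AC94}, and in the generality needed here it is described in \cite{Ro26}. Let $K:=F^*\times F$, a set of twelve elements. Let $H$ and $V$ be elementary abelian $2$-groups with $|V|=4|H|$, and put $G:=\Z_3\times V$ and $C:=K\times H$. Maps $a_i:K\to\Z_3$ and $w_i:K\to V$ together with a homomorphism $M_i:H\to V$ define a row
\begin{equation}
\label{eq:row}
d_i(k,h):=\bigl(a_i(k),\ w_i(k)+M_i(h)\bigr).
\end{equation}

\begin{proposition}
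\label{prop:test}
Let $d_i,d_j$ be rows of the form \eqref{eq:row}, and let $\pi:V\to F$ be a surjective homomorphism with kernel $(M_i+M_j)(H)$. If the twelve pairs
\begin{equation}
\label{eq:list}
\bigl(a_i(k)-a_j(k),\ \pi(w_i(k)+w_j(k))\bigr)\in\Z_3\times F,\qquad k\in K,
\end{equation}
take $r$ different values, then $|(d_i-d_j)(C)|=rn/12$. In particular $d_i$ and $d_j$ are orthogonal if and only if $r=12$.
\end{proposition}

\begin{proof}
Fix $k$ and let $h$ run through $H$. Then $(d_i-d_j)(k,h)$ runs through a coset of $\{0\}\times\ker\pi$, which has $|V|/4=n/12$ elements. Two elements of $K$ give the same coset exactly when they give the same pair \eqref{eq:list}.
\end{proof}

We call \eqref{eq:list} the \emph{test list} of the two rows. The number $r$ does not change if $K$ is permuted, if a constant is added to either coordinate, or if the second coordinate is multiplied by an element of $F^*$. This will leave only a few lists to be computed.

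In all tables a function of $(s,x)\in K$ is written as three blocks of four digits. The blocks belong to $s=1,2,3$, and the positions inside a block to $x=0,1,2,3$.

\section{Improvements}
\label{sect:impr}

Let $n=192$. The bound $N(192)\ge9$ in \cite{Ro26} comes from a difference matrix with ten rows. We construct one with twelve rows.

Let $H$ and $V$ be the spaces of polynomials in $F[T]$ of degree at most $1$ and at most $2$ respectively. The rows are indexed by $(u,y)\in F^*\times F$. For $(s,x)\in K$ put $z:=su(x+y)$ and
\begin{align*}
a_{u,y}(s,x)&:=\log s\cdot\log u+\tau(z),\\
w_{u,y}(s,x)&:=u(\omega^2z+z^2)+s(z+\omega z^3)\,T+\bigl(\bar x\bar y+\bar s\bar u(\omega z^2+z^3)\bigr)\,T^2,\\
M_{u,y}(h)&:=(y+uT)\,h.
\end{align*}
For different rows $(u,y)$ and $(u',y')$, the image of $M_{u,y}+M_{u',y'}$ consists of the products of $(y+y')+(u+u')T$ with the elements of $H$. So if $u=u'$ we take for $\pi$ the coefficient of $T^2$. If $u\ne u'$ we take for $\pi$ the evaluation at $\theta:=(y+y')/(u+u')$.

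Each of the following substitutions fixes $z$.
\begin{itemize}
\item[(A)] $(u,y,s,x)\mapsto(u,y+b,s,x+b)$ with $b\in F$. This fixes $a$ and $\theta$, and it adds the constant $\bar b(\bar y+\bar y')T^2$ to $w_{u,y}+w_{u',y'}$.
\item[(B)] $(u,y,s,x)\mapsto(u,\omega y,\omega^2s,\omega x)$. This adds $-\log u$ to $a$. It replaces $w(T)$ by $w(\omega^2T)$ and $\theta$ by $\omega\theta$.
\item[(C)] $(u,y,s,x)\mapsto(\omega u,y,\omega^2s,x)$. This adds $\log s-\log u-1$ to $a$. It replaces $w(T)$ by $\omega\,w(\omega T)$ and $\theta$ by $\omega^2\theta$.
\end{itemize}
In each case the first coordinate of a test list is shifted by a constant. The second coordinate is shifted by a constant or multiplied by an element of $F^*$. Hence $r$ is preserved.

Using (C) we can move any unordered pair of rows to one with $u=1$ and $u'\in\{1,\omega\}$. Using (A) we then achieve $y=0$, and using (B) we achieve $y'\in\{0,1\}$. Thus three pairs remain, and they involve the following four rows.

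\begin{center}\small
\begin{tabular}{c|c|ccc}
row & $a$ & coeff.\ of $1$ in $w$ & coeff.\ of $T$ & coeff.\ of $T^2$\\ \hline
$(1,0)$ & 0011 0110 0101 & 0220 0202 0022 & 0301 0021 0320 & 0302 0012 0310\\
$(1,1)$ & 0011 1001 1010 & 2002 2020 0022 & 3010 0012 3002 & 3112 0113 3133\\
$(2,0)$ & 0110 1212 2200 & 0303 0033 0330 & 0013 0210 0203 & 0012 0310 0302\\
$(2,1)$ & 1001 2121 2200 & 3030 0033 3003 & 0031 2001 2030 & 0113 3133 3112
\end{tabular}
\end{center}

\noindent The three test lists are:

\begin{center}\small
\begin{tabular}{c|l|cc}
rows & $\pi$ & first coordinate & second coordinate\\ \hline
$(1,0),(1,1)$ & coefficient of $T^2$ & 0000 2112 2121 & 3210 0101 3223\\
$(1,0),(2,0)$ & value at $0$ & 0201 2201 1201 & 0123 0231 0312\\
$(1,0),(2,1)$ & value at $\omega$ & 2010 1022 1201 & 3233 1112 2000
\end{tabular}
\end{center}

In each line, the four positions with a given first coordinate carry the four different second coordinates. So $r=12$, and by Proposition~\ref{prop:test} the rows form a $(\Z_3\times\Z_2^6,12;1)$-difference matrix. With Proposition~\ref{prop:squares} we obtain

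\begin{theorem}
\label{thm:192}
$N(192)\ge 11$. Equivalently, there is a separable permutation code of length $192$ and minimum distance $191$ with $11\times192$ codewords.
\end{theorem}

\bigskip

Now let $n=48$. We found the formulas below by rewriting the codewords of \cite{JS18} in coordinates over $F$. The credit for eleven mutually orthogonal rows therefore belongs to \cite{JS18}. What we add is a twelfth row.

Let $H:=F$ and $V:=F^2$. For $(u,y)\in F^*\times F$ and $(s,x)\in K$ we now put $z:=ux+sy$ and
$$a_{u,y}(s,x):=\log s\cdot\log u+\tau(z),\qquad M_{u,y}(h):=(uh,\ yh+u\bar h).$$
For $y\ne0$ the row $(u,y)$ has $w=(g,f)$ with
$$g:=\bar u\bar s\bar x+yz,\qquad f:=\bar u\bigl(s\,\delta_0(z)+\bar sy\,\tau(z)\bigr).$$
For $y=0$ there are two versions $(u,0_e)$ with $e\in\{\omega,\omega^2\}$, given by
$$g:=\bar u\bar s\bar x+e\bar s,\qquad f:=\bar us\bigl(\bar e+e\,\delta_e(z)\bigr).$$
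Consider two rows with $(u,y)\ne(u',y')$. If $u=u'$, the image of $M_{u,y}+M_{u',y'}$ is $\{0\}\times F$ and we take $\pi(g,f):=g$. If $v:=u+u'\ne0$, the image consists of the four vectors $(vh,(y+y')h+v\bar h)$. Since $\bar v/v=v$, we can take
$$\pi(g,f):=f+\frac{(y+y')g+\bar g}{v}.$$

The following substitutions fix $z$, and they are understood to keep the index $e$.
\begin{itemize}
\item[(B$'$)] $(u,y,s,x)\mapsto(u,\omega y,\omega^2s,x)$. This adds $-\log u$ to $a$ and replaces $(g,f)$ by $(\omega g,\omega^2f)$.
\item[(C$'$)] $(u,y,s,x)\mapsto(\omega u,y,s,\omega^2x)$. This adds $\log s$ to $a$ and replaces $(g,f)$ by $(g,\omega^2f)$.
\end{itemize}
Both shift the first coordinate of a test list by a constant. For $u=u'$ they multiply the second coordinate by $\omega$ and by $1$ respectively. For $u\ne u'$ both multiply it by $\omega^2$. So they preserve $r$.

By (C$'$) we may choose $u$ freely if $u=u'$, and we may assume $(u,u')=(1,\omega)$ otherwise. By (B$'$) we may multiply $(y,y')$ by any element of $F^*$. The rows that we need are these.

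\begin{center}\small
\begin{tabular}{l|c|cc}
row & $a$ & $g$ & $f$\\ \hline
$(1,1)$   & 0011 1100 1100 & 1100 2020 3003 & 0111 3320 2203\\
$(1,0_2)$ & 0011 0011 0011 & 2310 1230 3120 & 3313 1121 2232\\
$(1,0_3)$ & 0011 0011 0011 & 3201 2103 1302 & 2221 3332 1113\\
$(2,1)$   & 0110 2112 0220 & 1001 2200 3030 & 0333 2102 1021\\
$(2,2)$   & 1001 2112 2002 & 3300 1010 2002 & 1301 3013 0222\\
$(2,3)$   & 1001 1221 0220 & 2020 3003 1100 & 2032 0111 3203\\
$(2,0_2)$ & 0110 1221 2002 & 2103 1302 3201 & 2322 3133 1211\\
$(2,0_3)$ & 0110 1221 2002 & 3012 2031 1023 & 1131 2212 3323
\end{tabular}
\end{center}

\noindent They give the following test lists.

\begin{center}\small
\begin{tabular}{l|cc|c}
rows & first coordinate & second coordinate & $r$\\ \hline
$(1,1),(1,0_2)$   & 0000 1122 1122 & 3210 3210 0123 & 12\\
$(1,1),(1,0_3)$   & 0000 1122 1122 & 2301 0123 2301 & 12\\
$(2,1),(2,2)$     & 2112 0000 1221 & 2301 3210 1032 & 12\\ \hline
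$(1,1),(2,1)$     & 0201 2021 1210 & 0020 1332 3211 & 12\\
$(1,1),(2,2)$     & 2010 2021 2101 & 2110 0333 1022 & 12\\
$(1,1),(2,3)$     & 2010 0212 1210 & 3023 2230 1101 & 12\\
$(1,1),(2,0_2)$   & 0201 0212 2101 & 0231 2031 3210 & 12\\
$(1,1),(2,0_3)$   & 0201 0212 2101 & 3022 1132 3100 & 12\\
$(1,0_2),(2,1)$   & 0201 1202 0121 & 1220 1003 3213 & 12\\
$(1,0_3),(2,1)$   & 0201 1202 0121 & 0312 1032 2310 & 12\\ \hline
$(1,0_2),(2,0_3)$ & 0201 2120 1012 & 0123 0231 0312 & 12\\
$(1,0_3),(2,0_2)$ & 0201 2120 1012 & 2202 3303 1101 & 12\\
$(1,0_2),(2,0_2)$ & 0201 2120 1012 & 1112 2223 3331 & 6
\end{tabular}
\end{center}

By the first ten lines, the nine rows with $y\ne0$ are orthogonal to each other and to all six rows $(u,0_e)$. By the next two lines, $(u,0_e)$ and $(u',0_{e'})$ are orthogonal whenever $u\ne u'$ and $e\ne e'$.

Take the nine rows with $y\ne0$ together with $(1,0_2)$, $(2,0_2)$ and $(3,0_3)$. Among these twelve rows the only non-orthogonal pair is the one in the last line of the table, and its difference takes $24$ values. We apply Proposition~\ref{prop:squares} with the row $(1,1)$ as $d_0$ and obtain

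\begin{theorem}
\label{thm:48}
There are Latin squares $L_1,\ldots,L_{11}$ of order $48$ such that $L_i$ and $L_j$ are orthogonal for all $i<j$ with $(i,j)\ne(10,11)$. Superimposing $L_{10}$ and $L_{11}$ produces exactly half of the $48^2$ ordered pairs.
\end{theorem}

Deleting either $L_{10}$ or $L_{11}$ leaves ten MOLS, so Theorem~\ref{thm:48} contains the bound $N(48)\ge10$ of \cite{JS18}.

\begin{remark}
The obstacle to $N(48)\ge11$ in this construction is that the three rows $(u,0_e)$ would need three different values of $e$, while only two are available. We have neither proved nor disproved $N(48)\ge11$.
\end{remark}

\section{Some remarks on known results}
\label{sect:known}

Wilson \cite{Wi74} proved that
$$N(mq+\ell)\ge\min\{N(m),\,N(m+1),\,N(q)-1,\,N(\ell)\}\qquad\text{for }0\le \ell\le q.$$
Since $384=16\cdot23+16$ and $768=16\cdot47+16$, there are at least $15$ MOLS of order $3\cdot2^t$ for $t=7$ and $t=8$. For $t=5$ we have $N(96)\ge11$ by \cite{Ro26}. For $t\ge9$ the product construction gives
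$$N(3\cdot2^t)\ge\min\{N(96),\,2^{t-5}-1\}\ge11.$$
The only case left is $t=6$, which is Theorem~\ref{thm:192}. Hence we have

\begin{corollary}
$N(3\cdot2^t)\ge11$ for all $t\ge5$.
\end{corollary}

In both constructions the $12\times12$ matrix $(a_i(k))$ is a generalized Hadamard matrix over $\Z_3$. Such a matrix has long been known \cite{Se54}, and one also underlies the result for $n=96$ in \cite{Ro26}. The translation invariant form used for $n=192$ was suggested by the relative difference sets of Davis, Jedwab and Mowbray \cite{DJM98}.

Twelve rows is the limit for the form \eqref{eq:row}, whatever $V$ is. Indeed, if $d_i$ and $d_j$ are orthogonal, then $a_i-a_j$ takes each value of $\Z_3$ four times. With $\xi$ a primitive complex third root of unity, the vectors $(\xi^{a_i(k)})_{k\in K}$ and $(\xi^{a_j(k)})_{k\in K}$ are then orthogonal in $\mathbb{C}^{12}$. So there are at most twelve mutually orthogonal rows, and the matrix of Theorem~\ref{thm:192} attains this bound.

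\end{document}
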